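\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs,tabularx,xspace}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\Pivot}{\textsc{Pivot}\xspace}
\newcommand{\BlockCut}{\textsc{BlockCut}\xspace}

\title{Arrival-Time Cutoffs and the Competitive Ratio of\\
Random-Order Correlation $k$-Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

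\begin{document}
\maketitle

\begin{abstract}
We consider online correlation clustering with at most $k$ clusters when the $n$ vertices arrive in random order.
The known bounds on the competitive ratio were $O(\log^4 n)$ and $\Omega(\log k)$ (Derakhshan, Ghasemi, Rajaraman, Wasim, Wilson 2026).
We show that the optimal ratio is $\Theta(\log k\log\log k)$, by improving both bounds:
(i) we give a randomized algorithm that is $O(\log k\log\log k)$-competitive on every graph, whatever the number of vertices, and
(ii) we prove that every randomized algorithm has ratio $\Omega(\log k\log\log k)$, already on disjoint cliques.
The algorithm echoes an idea that Huang and Jiang introduced for facility location: in random order, an early arrival is evidence of a dense region.
A group of similar vertices is given a cluster of its own only when its latest doubling in size comes before a cutoff time.
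\end{abstract}

\section{Introduction}
Correlation clustering, due to Bansal, Blum, and Chawla~\cite{BBC04}, asks for a partition of the vertices of a graph with the fewest \emph{disagreements}. A disagreement is an edge between two clusters or a non-edge inside a cluster.
In \emph{correlation $k$-clustering}~\cite{GG06}, the partition may have at most $k$ parts.
In the online problem, the vertices arrive one at a time, each with its edges to the earlier vertices, and each must be placed irrevocably in one of the $k$ clusters.
Adversarial order forces a competitive ratio of $\Omega(n)$ for online correlation clustering~\cite{MSS10}. We therefore work in the random-order model, where the adversary chooses the graph but not the order.

With no limit on the number of clusters, the \Pivot algorithm of Ailon, Charikar, and Newman~\cite{ACN08} is $3$-competitive in random order.
Derakhshan, Ghasemi, Rajaraman, Wasim, and Wilson~\cite{DGRWW26} showed that the limit $k$ makes the problem harder: every online algorithm has ratio $\Omega(\log k)$.
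They also gave an $O(\log^4 n)$-competitive algorithm for general graphs and an $O(\log^3 n)$-competitive algorithm for disjoint cliques.
These bounds are far apart, and the upper bounds grow with $n$ even for fixed $k$.
Their approach also faces a barrier. It keeps every cluster of \Pivot in one piece, and they prove that any algorithm that never splits a clique has ratio $\Omega(\log^2 k)$.

We determine the competitive ratio up to a constant factor.

\paragraph{Allocating Clusters by Arrival Time.}
We refer to the clusters of \Pivot as \emph{groups}.
Large groups should get clusters of their own and small groups should share, but the size of a group is not known when it appears.
Huang and Jiang~\cite{HJ26} face a similar question in facility location. They use the arrival time of a request to estimate the density around it, and they open a facility by a cutoff rule on this time.
We compare group sizes each time a group doubles, which can also be written as a cutoff. Let $T_b(K)$ be the arrival time of the $b$-th vertex of a group $K$, for $b=1,2,4,\ldots$. Our rule is:
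\begin{equation}
\label{eqn:cutoff}
\text{$K$ owns a cluster at time $T_b(K)$}\iff\text{$T_b(K)$ is among the $k$ earliest of the times $T_b(\cdot)$.}
\end{equation}
The resulting algorithm, \BlockCut, does not need to know $n$.

\begin{theorem}[See Theorem~\ref{thm:upper}]
\label{thm:intro-upper}
Correlation $k$-clustering has a randomized polynomial-time online algorithm with competitive ratio $O(\log k\log\log k)$ in the random-order model.
\end{theorem}

In particular, the ratio is constant for every fixed $k$. Since we may assume $k\le n$, it is also $O(\log n\log\log n)$.

\paragraph{A Matching Lower Bound.}
Our second result shows that the factor $\log\log k$ cannot be removed.

\begin{theorem}[See Theorem~\ref{thm:lower}]
\label{thm:intro-lower}
Every randomized online algorithm for correlation $k$-clustering has competitive ratio $\Omega(\log k\log\log k)$ in the random-order model. This holds on disjoint cliques with $n=\Theta(k\log k)$ vertices in total.
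\end{theorem}

The two bounds therefore match both as functions of $k$ and as functions of $n$.
\BlockCut uses randomness only to choose which group loses its cluster. We do not know whether a deterministic algorithm achieves the same ratio.

\subsection{Our Techniques}
Give the vertices independent arrival times, exponentially distributed with mean $1$.
A set of $s$ vertices then stays unseen until time $t$ with probability $e^{-st}$, so large sets appear early.
Among $k$ sets of size $s$, however, the last one appears only around time $(\ln k)/s$.
Both of our bounds come from what happens near this time.

\subsubsection{The Lower Bound}
Take $k-1$ cliques of size $s=\Theta(\log k)$ and two isolated vertices.
The optimum puts the isolated vertices together and pays $1$.
When the last clique appears, $\Theta(\log k)$ other cliques have typically shown just one vertex. No algorithm can tell these from the isolated vertices.
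Their number falls by a constant factor per $1/s$ units of time, so the confusion lasts for $\Theta(\log\log k)$ such intervals.
In each interval, two of the $k+1$ components must share a cluster, and with constant probability this costs another $\Omega(s)$.

\subsubsection{The \BlockCut Algorithm}
We cut every group into \emph{blocks} of sizes $1,2,4,\ldots$ in order of arrival, and we place each block as a whole.
A block that passes the cutoff~\eqref{eqn:cutoff} goes to the cluster of its group. If the group has no cluster, it takes one from a random owner that has fallen behind.
A block that misses the cutoff is \emph{parked} in a lightest cluster.
Groups can thus be split at block boundaries, which is how we avoid the $\Omega(\log^2k)$ barrier.

\paragraph{Analysis: Charging to the Prefix.}
Let $D(t)$ be the number of pairs, among the vertices seen by time $t$, on which \Pivot and the offline optimum differ.
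A pair is seen by time $t$ with probability at most $t^2$, which gives $\E[D(t)]\le4\min\{1,t^2\}\OPT$.
A deterministic argument bounds the parked volume at time $t$ by $O(D(t))$.
An offline cluster of size $s$ can be underestimated only until about time $\tau_s=(\log k)/s$, and each vertex misplaced for this reason costs $O(s)$.
The total is about $\sum_s s\min\{1,\tau_s^2\}\OPT$, summed over powers of two. This is $O(\log k)\OPT$.

\paragraph{Counting the Candidates for Eviction.}
We must also pay when a group loses its cluster and later needs one again.
Between two cutoffs, the algorithm acts like the marking algorithm for paging~\cite{FKLMSY91}, so it loses a factor logarithmic in the number of candidates for eviction.
Bounding this number by $k$ would give only $O(\log^2k)$.
To do better, we use the arrival times a second time.
If the $k$ clusters are all taken while many offline clusters are still unseen, then $D(t)$ is large.
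On the other hand, the number of \emph{barely seen} offline clusters is controlled by the number of unseen ones.
For size $s\approx\log k$, allowing one more visible vertex multiplies this number by only about $\log k$.
The paging loss is then $\log\log k$ in place of $\log k$.

\subsection{Related Work}
The closest work is~\cite{DGRWW26}, which introduced the random-order problem.
We take from it the plan of running \Pivot and packing its groups into lightly loaded clusters.
The first inequality of Lemma~\ref{lem:overflow} is a variant of its lower bound on the optimum by an average load times an overflow volume, and its hard instances are also disjoint cliques on $O(k\log k)$ vertices.
In our analysis we use the fact that dense regions appear early, as do Huang and Jiang~\cite{HJ26}, who improved on the time-oblivious facility location rules descending from Meyerson~\cite{Mey01}. Peng and Tang~\cite{PT26} subsequently treated nonuniform opening costs.
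In~\cite{HJ26} the cutoff is computed from the price of a facility. Our clusters have no price, so the cutoff is set by competition among the groups.
The uniformity argument in Claim~\ref{clm:marking} is the marking analysis of Fiat, Karp, Luby, McGeoch, Sleator, and Young~\cite{FKLMSY91}.

Offline, correlation $k$-clustering has a PTAS for fixed $k$~\cite{GG06} and a constant-factor approximation for general $k$~\cite{DGRWW26}.
Online correlation clustering without a limit on the number of clusters has been studied in adversarial order~\cite{MSS10}, with a sample~\cite{LMVWZ21}, and with recourse~\cite{CLMP22}.
See~\cite{GS21} for other problems in the random-order model.

\section{Preliminaries}
Let $G=(V,E)$ be the input graph, and let $\cost(\cA)$ be the number of disagreements of a partition $\cA$ of $V$.
Fix a partition $\cC^*$ with at most $k$ parts and minimum cost $\OPT$. Its nonempty parts are the \emph{offline clusters}.
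An online algorithm knows $k$ and sees the subgraph induced by the vertices that have arrived. The vertices have no names other than their positions in the order.
The algorithm is $\gamma$-competitive if its cost satisfies $\E[\ALG]\le\gamma\cdot\OPT$ on every graph, where the expectation covers both the order and the algorithm's random choices.

For two partitions of the same set, let $d(\cA,\cB)$ count the pairs that lie in a common part in exactly one of them.
Like $\cost$, this is a Hamming distance between sets of pairs, so the triangle inequality applies.
If $A(v)$ and $B(v)$ are the parts containing $v$, then
\begin{equation}
\label{eqn:symdiff}
2d(\cA,\cB)=\sum_v|A(v)\triangle B(v)|.
\end{equation}

\paragraph{The clock.}
In the analysis, we generate the order by giving each vertex an independent exponential arrival time of mean $1$.
Let $V_t$ be the set of vertices that arrive by time $t\in[0,\infty]$. Each vertex lies in $V_t$ with probability $p(t):=1-e^{-t}$.
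For an offline cluster $C$, put $N_C(t):=|C\cap V_t|$. Let $Z(t)$ be the number of offline clusters with $N_C(t)=0$.

\paragraph{Groups.}
In \Pivot, an arriving vertex joins the group of its earliest neighbor that is a pivot. If it has no such neighbor, it becomes a pivot and starts a new group.
Let $\Pi$ be the final partition into groups, and write $|K|$ for the \emph{final} size of a group $K$.
We use the following theorem of~\cite{ACN08}: on any graph, in uniformly random order, $\E[\cost(\Pi)]$ is at most three times the minimum cost of a partition with any number of parts.
Define the nondecreasing function
\[
D(t):=d\bigl(\Pi|_{V_t},\,\cC^*|_{V_t}\bigr).
\]

\begin{lemma}[Prefix distance]
\label{lem:prefix}
For every fixed $t\in[0,\infty]$, we have $\E[D(t)]\le4p(t)^2\OPT$.
\end{lemma}
\begin{proof}
Condition on the set $V_t$, and let $X$ be the cost of $\cC^*|_{V_t}$ on $G[V_t]$.
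The order of $V_t$ is uniform, and $\Pi|_{V_t}$ is the output of \Pivot on $G[V_t]$. Its expected cost is therefore at most $3X$, and the triangle inequality gives $\E[D(t)\mid V_t]\le4X$.
Each disagreement of $\cC^*$ lies in $V_t$ with probability $p(t)^2$, so $\E[X]=p(t)^2\OPT$.
\end{proof}

\begin{lemma}[Volume bound]
\label{lem:volume}
Let $\cA$ and $\cB$ partition the same finite set, and suppose $\cB$ has at most $q$ parts. For every $u>0$,
\[
\sum_{A\in\cA}\min\{|A|,u\}-qu\le\frac{2d(\cA,\cB)}u.
\]
\end{lemma}
\begin{proof}
The function $\varphi(y)=\min\{1,u/y\}$ is $(1/u)$-Lipschitz on $y>0$.
We have $\sum_v\varphi(|A(v)|)=\sum_A\min\{|A|,u\}$, and likewise $\sum_v\varphi(|B(v)|)\le qu$.
The two sums differ by at most $\sum_v|A(v)\triangle B(v)|/u$. Now apply~\eqref{eqn:symdiff}.
\end{proof}

\section{The Block Cutoff Algorithm}
\label{sec:upper}
This section proves Theorem~\ref{thm:intro-upper}.
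For a power of two $b\in\{1,2,4,\ldots\}$, the \emph{block of size $b$} of a group consists of its vertices number $b,\ldots,2b-1$ in arrival order. The last block may be incomplete, but we still call $b$ its size.
The \emph{level} of a group is the size of its most recent block, or $0$ if the group has not appeared.
Each cluster $i$ has at most one \emph{owner}, which is a group, and a \emph{parked volume} $P_i$. Its \emph{weight} is $P_i$ plus the level of its owner, and a cluster without an owner has weight $0$.

\begin{algorithm}[ht]
\caption{\BlockCut}
\begin{algorithmic}[1]
\State Start with $k$ empty clusters, no owners, and $P_i=0$ for all $i$
\For{each arriving vertex $v$}
  \State Run \Pivot on $v$, and say that $v$ is the $b$-th vertex of its group $K$
  \If{$b$ is not a power of two}
    \State Put $v$ in the same cluster as the previous vertex of $K$
  \ElsIf{fewer than $k$ other groups have at least $b$ vertices} \Comment{the block is \emph{early}}
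    \If{$b=1$}
      \State Make $K$ the owner of an empty cluster
    \ElsIf{$K$ owns no cluster} \Comment{a \emph{takeover} of size $b$}
      \State Pick a uniformly random cluster whose owner has fewer than $b$ vertices
      \State Replace its owner by $K$
    \EndIf
    \State Put $v$ in the cluster owned by $K$
  \Else \Comment{the block is \emph{late} and is \emph{parked}}
    \State Put $v$ in a cluster $i$ of minimum weight, and set $P_i\gets P_i+b$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:upper}
Let $\ell:=\ln(4k)$. On every graph, \BlockCut satisfies $\E[\ALG]\le O(\ell\ln\ell)\cdot\OPT$.
\end{theorem}

The case $k=1$ is trivial, so assume $k\ge2$. All hidden constants are absolute.
Table~\ref{tab:notation} lists the notation. A quantity at time $t$ refers to the state after all of $V_t$ has been placed.

Section~\ref{sec:invariants} establishes the invariants, and Section~\ref{sec:decomposition} splits the cost into charges.
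Section~\ref{sec:clock} records what the arrival times reveal about the offline clusters.
We bound the charges in Sections~\ref{sec:parking} and~\ref{sec:faults}, and we add them up in Section~\ref{sec:sum}.

\begin{table}[t]
\centering\small
\begin{tabularx}{\textwidth}{@{}p{0.17\textwidth}X@{}}
\toprule
\textbf{Symbol}&\textbf{Description}\\
\midrule
$D(t)$&Distance between the groups and the offline clusters on $V_t$.\\
$N_C(t)$, $Z(t)$&Number of seen vertices of $C$, and number of unseen offline clusters.\\
$\theta(t)$&The $k$-th largest level, or $0$ if fewer than $k$ groups have appeared.\\
$w(t)$&Minimum weight of a cluster.\\
$P(t)$&Total parked volume $\sum_iP_i$.\\
$h(t)$&Sum of the levels of the groups that own no cluster.\\
$\nu_b(t)$&Number of late blocks of size $b/2$ started by time $t$, for $b\ge2$.\\
\bottomrule
\end{tabularx}
\caption{Quantities used to analyze \BlockCut.}
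\label{tab:notation}
\end{table}

\subsection{Invariants}
\label{sec:invariants}
Define $\theta,w,P,h,\nu_b$ as in Table~\ref{tab:notation}.
A block of size $b$ is early exactly when $b>\theta$ just before it starts.
Hence $\theta$, $P$, and $\nu_b$ depend only on the arrival times, and not on the algorithm's random choices.

\begin{lemma}[Ownership]
\label{lem:ownership}
The algorithm is well defined, and the following statements hold at all times.
\begin{enumerate}
\item If $\theta=0$, every group seen so far owns a cluster, and the other clusters are empty. If $\theta\ge1$, the clusters have $k$ distinct owners. Each owner has level at least $\theta$, and every other group has level at most $\theta$.
\item A takeover of size $b$ occurs only when $\theta=b/2$, and the replaced owner has level $b/2$.
\item No weight ever decreases, $\theta\le w$, and $P\le2h$.
\end{enumerate}
\end{lemma}
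\begin{proof}
Item~1 says that the owners are $k$ groups of largest level, or all groups if there are fewer than $k$. We check each new block, say of size $b$ in group $K$.

If $K$ is an owner, its level $b/2$ is at least $\theta$, so the block is early. Item~1 is preserved, and $P$ and $h$ do not change.

Suppose that $K$ is not an owner.
If the block is late, then $b\le\theta$, so item~1 is preserved. Here $P$ grows by $b$ and $h$ grows by at least $b/2$.
If the block is early and $b=1$, then $\theta=0$ and an empty cluster is available.
If the block is early and $b\ge2$, then item~1 gives $b/2\le\theta<b$, so $\theta=b/2$.
The owners with fewer than $b$ vertices are those of level exactly $\theta$, and there is at least one.
Replacing one of them by $K$ preserves item~1. It leaves $h$ unchanged, because a group of level $b/2$ joins the non-owners and another leaves them.

In every case, weights can only increase. Finally, $\theta\le w$ follows from item~1.
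\end{proof}

The next lemma says that competition for the clusters forces the prefix distance to be large.

\begin{lemma}[Overflow bounds]
\label{lem:overflow}
At every time $t$,
\[
wP\le32D,\qquad P\le32D,\qquad \sum_{b\ge2}b^2\nu_b\le128D,\qquad Z\theta^2\le2D.
\]
\end{lemma}
\begin{proof}
If $\theta=0$, all left-hand sides vanish. Assume $\theta\ge1$.
Apply Lemma~\ref{lem:volume} to $\Pi|_{V_t}$ and $\cC^*|_{V_t}$ with $q=k$ and $u=\max\{\theta,w/4\}$.
The current size of a group is at least its level.
Non-owners have level at most $u$, so together they contribute at least $h$ to the sum.
The owner of cluster $i$, of level $\lambda_i$, contributes at least $u-(u-\lambda_i)^+$.
If $u=\theta$, then $(u-\lambda_i)^+=0$. Otherwise $(u-\lambda_i)^+\le(w-\lambda_i)^+/4\le P_i/4$.
Hence
\[
\frac{2D}u\ge h-\frac P4\ge\frac P4 .
\]
Since $u\ge w/4$, this gives $wP\le32D$. The second inequality follows from $w\ge\theta\ge1$.

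If $\nu_b>0$, then $b\le2\theta$. Also $\sum_bb\nu_b=2P$. Thus $\sum_bb^2\nu_b\le4\theta P\le128D$.

For the last inequality, apply Lemma~\ref{lem:volume} with $u=\theta$ and $q=k-Z$. The $k$ owners contribute $k\theta$, so $Z\theta\le2D/\theta$.
\end{proof}

\subsection{Cost Decomposition}
\label{sec:decomposition}
A \emph{charge} is a triple $(K,\alpha,t)$ consisting of a group, an \emph{amount}, and a time. Its \emph{value} is $\alpha|K|$. We create three kinds.
\begin{itemize}
\item A late block of size $b$ in $K$, starting at time $t$, creates the \emph{parking charge} $(K,b,t)$.
\item A cluster $i$ with final parked volume $P_i>0$ creates the \emph{host charge} $(O_i,\min\{P_i,|O_i|\},t_i)$. Here $O_i$ is its final owner, and $t_i$ is the last time at which it is taken over or a late block starts in it.
\item A takeover of size $b$ by $K$ at time $t$ is a \emph{fault} if the previous block of $K$ was early. It creates the \emph{fault charge} $(K,b,t)$.
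\end{itemize}

\begin{lemma}[Decomposition]
\label{lem:decomposition}
Let $\cA$ be the output of \BlockCut, and let $S$ be the total value of all charges. Then
\[
d(\cA,\Pi)\le192D(\infty)+5S.
\]
Every charge $(K,\alpha,t)$ satisfies $\alpha\le|K|$, $\alpha\le2w(t)$, and $|K\cap V_t|\le2w(t)$.
\end{lemma}
\begin{proof}
A late block has size at most $\theta\le w$ and goes to a cluster of weight $w$. Hence $P_i\le2w$ at all times.
By Lemma~\ref{lem:ownership}, a takeover has size at most $2w$.
This gives the last assertion for parking and fault charges, where $\alpha=|K\cap V_t|=b$.
For a host charge, $O_i$ is the owner at time $t_i$, and $P_i$ has its final value by then.
If $t_i$ is a takeover, $O_i$ has at most $2w(t_i)$ vertices at that time.
Otherwise cluster $i$ had minimum weight, so $O_i$ has level at most $w(t_i)$ and fewer than $2w(t_i)$ vertices.

We now count the pairs on which $\cA$ and $\Pi$ differ. Let $S_{\rm late}$ and $S_{\rm take}$ be the sums of $b|K|$ over late blocks and over takeovers.

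\emph{Pairs from one group in different clusters.}
If $K$ has no late block and makes no takeover, it lies in a single cluster.
Otherwise, let $b$ be the size of its last block that is late or makes a takeover.
If that block is late, it is the final block of $K$. If it makes a takeover, all later blocks go to the same cluster.
In both cases, every separated pair contains one of the first $b-1$ vertices of $K$.
These pairs therefore number at most $S_{\rm late}+S_{\rm take}$ in total.

\emph{Pairs from different groups in one cluster.}
Each early block placed in cluster $i$ raises the level of the owner of $i$ to the size of that block.
So the early blocks in $i$ have increasing sizes, and those preceding a takeover of size $b$ contain fewer than $b$ vertices in total.
If both vertices of a pair are in early blocks, assign the pair to the takeover that made the later block's group the owner.
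This accounts for at most $S_{\rm take}$ pairs.

In each remaining pair, one vertex is in a late block of cluster $i$, and there are at most $P_i$ such vertices.
The other vertex is in a late block, or in an early block preceding the last takeover of $i$, or in $O_i$.
With $w=w(\infty)$, the number of these pairs is at most
\[
P_i\,(P_i+2w+|O_i|)\le2P_i^2+2wP_i+\min\{P_i,|O_i|\}\,|O_i|\le6wP_i+\min\{P_i,|O_i|\}\,|O_i|.
\]
By Lemma~\ref{lem:overflow}, the terms $6wP_i$ sum to at most $192D(\infty)$. The other terms are the values of the host charges.

Finally, a takeover that is not a fault follows a late block of half its size in the same group.
Hence $S_{\rm take}$ is at most $2S_{\rm late}$ plus the value of the fault charges, and the lemma follows.
\end{proof}

The groups depend on the arrival order, whereas the offline clusters are fixed. We therefore move the charges to the offline clusters.
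For a group $K$, let $C_K$ be an offline cluster minimizing $|K\triangle C_K|$, and put $e(K):=|K\triangle C_K|$.
Call a charge $(K,\alpha,t)$ \emph{cheap} if $\alpha\le2e(K)$, and \emph{exposed} otherwise.

\begin{lemma}[Transfer]
\label{lem:transfer}
The cheap charges have total value at most $12D(\infty)$.
If $2e(K)<\alpha\le|K|$, then $K$ contains more than half of $C_K$, we have $|K|<2|C_K|$, and
\[
N_{C_K}(t)\le|K\cap V_t|+\alpha/2\qquad\text{for all }t.
\]
\end{lemma}
\begin{proof}
The parking and fault charges of $K$ have distinct powers of two as their amounts, and $K$ has at most one host charge.
So its cheap charges have total amount at most $6e(K)$. By~\eqref{eqn:symdiff}, $\sum_K|K|e(K)\le2D(\infty)$. This proves the first statement.

If $e(K)<|K|/2$, then $|K\cap C_K|>|K|/2+|C_K\setminus K|$, which gives the two size comparisons.
The last inequality follows from $|C_K\setminus K|\le e(K)<\alpha/2$.
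\end{proof}

For a power of two $s$, say that an offline cluster $C$ has \emph{scale} $s$ if $s\le|C|<2s$.
The scale of an exposed charge $(K,\alpha,t)$ is the scale $s$ of $C_K$. By the last two lemmas, such a charge satisfies
\begin{equation}
\label{eqn:exposed}
|K|<4s,\qquad N_{C_K}(t)\le3w(t),\qquad\text{and}\qquad N_{C_K}(t)\le2b\ \text{ for a fault of size }b.
\end{equation}
Moreover, distinct groups with exposed charges have distinct offline clusters $C_K$.

\subsection{What the Arrival Times Reveal}
\label{sec:clock}
For each scale $s$, define
\[
L_s:=\ln(4ks),\qquad\tau_s:=100L_s/s,\qquad\rho_s:=2se^{\tau_s}.
\]
Let $Y_{s,b}(t)$ be the number of offline clusters of scale $s$ with $N_C(t)\le2b$.
After time $\tau_s$, the seen part of a cluster of scale $s$ reflects its size. Before that time, few clusters are barely seen unless many are unseen.

\begin{lemma}[Clock lemma]
\label{lem:clock}
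For each scale $s$, let $\cG_s$ be the event that both of the following hold.
\begin{enumerate}
\item[(a)] Every offline cluster $C$ of scale $s$ has $N_C(t)\ge s\,p(t)/8$ for all $t\ge\tau_s$.
\item[(b)] For all $t\le\tau_s$ and all powers of two $b$ with $2\le b<4s$,
\[
Y_{s,b}(t)\le220\,\rho_s^{2b}\,\bigl(Z(t)+L_s\bigr).
\]
\end{enumerate}
Then $\cG_s$ fails with probability at most $1/(ks^3)$.
\end{lemma}

The proof, in Appendix~\ref{app:clock}, compares two binomial probabilities and applies Chernoff bounds.

An exposed charge of scale $s$ at time $t$ is \emph{exceptional} if $\cG_s$ fails.
If $\cG_s$ holds, the charge is \emph{hidden} when $t\le\tau_s$ and \emph{visible} when $t>\tau_s$.
All charges of a group $K$ together have amount at most $3|K|$, and at most $k$ groups have exposed charges. By~\eqref{eqn:exposed},
\begin{equation}
\label{eqn:exceptional}
\E[\text{value of the exceptional charges}]\le\sum_s k\cdot3(4s)^2\cdot\frac1{ks^3}=96.
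\end{equation}

To treat the visible charges, define $\sigma_j$ by $p(\sigma_j)=2^{-j}$ for $j\ge0$, so that $\sigma_0=\infty$. \emph{Window $j$} is the time interval $(\sigma_{j+1},\sigma_j]$.
By Lemma~\ref{lem:clock}(a), a visible charge $(K,\alpha,t)$ of scale $s$ in window $j$ satisfies
\begin{equation}
\label{eqn:visible}
|K|<4s\le\frac{32N_{C_K}(t)}{p(t)}\le64\cdot2^jN_{C_K}(t).
\end{equation}

\subsection{Parking and Host Charges}
\label{sec:parking}

\begin{lemma}[Parking bound]
\label{lem:parking}
Among the parking and host charges, the visible ones in window $j$ have total value $O(2^jD(\sigma_j))$. The hidden ones of scale $s$ have total value $O(sD(\tau_s))$.
\end{lemma}
\begin{proof}
The parking charges up to time $t$ have total amount $P(t)$, and the host charges up to time $t$ have total amount at most $P(t)$.
By~\eqref{eqn:exposed} and~\eqref{eqn:visible}, a visible charge in window $j$ has $|K|\le192\cdot2^jw(\sigma_j)$.
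These charges therefore have total value at most $384\cdot2^jw(\sigma_j)P(\sigma_j)$.
The hidden charges of scale $s$ have total value at most $4s\cdot2P(\tau_s)$.
Lemma~\ref{lem:overflow} bounds both expressions as claimed.
\end{proof}

\subsection{Fault Charges}
\label{sec:faults}
Fix all arrival times throughout this subsection, so that expectations are over the algorithm's choices only.
For a power of two $b\ge2$, \emph{phase $b$} consists of the arrivals that find $\theta=b/2$.
It begins right after the time $t^{(b)}$ at which a $k$-th group reaches level $b/2$.
Call these first $k$ groups \emph{old} for the phase. They are exactly the groups whose block of size $b/2$ is early, and they are the owners at time $t^{(b)}$.
A fault of size $b$ is thus a takeover by an old group during phase $b$.

\begin{claim}[Marking]
\label{clm:marking}
Fix $b$ and $t$, and put $\nu=\nu_b(t)$.
Let $\cK$ be a fixed set of at most $M$ old groups whose blocks of size $b$ start during phase $b$, by time $t$.
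The expected number of faults of size $b$ made by groups in $\cK$ is zero if $\nu=0$. Otherwise it is at most
\[
\nu\bigl(1+\ln\max\{1,M/\nu\}\bigr).
\]
\end{claim}
\begin{proof}
At a given moment of the phase, let $R$ be the set of old groups still at level $b/2$. Let $x$ be the number of groups that are not old and have reached level $b$.
Both are determined by the arrival times. Each group counted by $x$ had a late block of size $b/2$, so $x\le\nu$ up to time $t$.
Every owner of level $b/2$ is in $R$, since a group that becomes an owner during the phase does so at level $b$.

We show by induction that the non-owners in $R$ form a uniformly random $x$-element subset of $R$. Initially $x=0$ and every old group is an owner.
When a group that is not old reaches level $b$, it replaces a uniformly random owner in $R$, and $x$ grows by one. This preserves the property.
Now suppose that $K\in R$ reaches level $b$.
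Conditioned on $K$ being an owner, the non-owners form a uniform $x$-subset of $R\setminus\{K\}$.
Conditioned on $K$ being a non-owner, the other non-owners form a uniform $(x-1)$-subset of $R\setminus\{K\}$, and the takeover adds a uniformly random further element.
In both cases the property is preserved.

An old group therefore faults with probability $x/|R|$, evaluated just before it reaches level $b$.
For the $i$-th last group of $\cK$ to reach this level, $|R|\ge i$.
The expected number of faults is at most $\sum_{i\le M}\min\{1,\nu/i\}$, which gives the claim.
\end{proof}

Define
\[
\Lambda_s:=1+\ln\bigl(220L_s\rho_s^2\bigr)=O\bigl(\ln(2s)+\ln L_s+L_s/s\bigr).
\]

\begin{lemma}[Fault bound]
\label{lem:faults}
Among the fault charges, the visible ones in window $j$ have expected total value $O(2^j\ell D(\sigma_j))$. The hidden ones of scale $s$ have expected total value $O(s\Lambda_sD(\tau_s))$.
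\end{lemma}
\begin{proof}
By~\eqref{eqn:exposed} and~\eqref{eqn:visible}, a visible fault of size $b$ in window $j$ has value at most $128\cdot2^jb^2$.
Claim~\ref{clm:marking} with $M=k$ bounds the expected number of faults of size $b$ up to time $\sigma_j$ by $(1+\ln k)\nu_b(\sigma_j)$.
Summing over $b$ and applying Lemma~\ref{lem:overflow} proves the first statement.

For the second, fix $s$ and $b$, and assume that $\cG_s$ holds.
Let $\cK$ consist of the old groups $K$ such that $2e(K)<b$, the cluster $C_K$ has scale $s$, and the block of size $b$ starts during phase $b$, by time $\tau_s$.
This set is determined by the arrival times. It contains every group that can make a hidden fault of size $b$ and scale $s$.

Suppose that $\cK$ is nonempty and that $\nu:=\nu_b(\tau_s)\ge1$, since otherwise there are no such faults.
Then $t^{(b)}\le\tau_s$, and $b\le|K|<4s$ for $K\in\cK$.
Each $K\in\cK$ has fewer than $b$ vertices at time $t^{(b)}$. By Lemma~\ref{lem:transfer}, the clusters $C_K$ are distinct and satisfy $N_{C_K}(t^{(b)})\le2b$.
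Writing $Z=Z(t^{(b)})$, Lemma~\ref{lem:clock}(b) gives
\[
|\cK|\le Y_{s,b}(t^{(b)})\le220\rho_s^{2b}(Z+L_s)\le\nu\cdot220L_s\rho_s^{2b}\,(1+Z/\nu).
\]
By Claim~\ref{clm:marking}, the expected number of faults of size $b$ in $\cK$ is at most
\[
\nu\bigl(1+\ln(220L_s\rho_s^{2b})+\ln(1+Z/\nu)\bigr)\le\nu b\Lambda_s+Z.
\]
We have $\theta=b/2$ at time $t^{(b)}$, so Lemma~\ref{lem:overflow} gives $Z\le8D(t^{(b)})/b^2\le8D(\tau_s)/b^2$.
Each of these faults has value at most $4sb$. Summing over $b=2,4,\ldots$ and using Lemma~\ref{lem:overflow} again, the expected total value is at most
\[
4s\sum_b\Bigl(\Lambda_sb^2\nu_b(\tau_s)+\frac{8D(\tau_s)}b\Bigr)\le4s\,(128\Lambda_s+8)\,D(\tau_s).\qedhere
\]
\end{proof}

\subsection{Summing over Scales}
\label{sec:sum}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\OPT=0$, the graph consists of at most $k$ disjoint cliques, and these are the groups. No block is late and no takeover occurs, so $\ALG=0$.
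Assume now that $\OPT\ge1$.

The triangle inequality gives $\ALG\le\OPT+D(\infty)+d(\cA,\Pi)$.
Combining Lemmas~\ref{lem:decomposition}, \ref{lem:transfer}, \ref{lem:parking}, and~\ref{lem:faults} with~\eqref{eqn:exceptional}, we obtain
\[
\E[\ALG]\le\OPT+O\Bigl(1+\E[D(\infty)]+\ell\sum_{j\ge0}2^j\,\E[D(\sigma_j)]+\sum_ss\Lambda_s\,\E[D(\tau_s)]\Bigr).
\]
The times $\sigma_j$ and $\tau_s$ are not random, so Lemma~\ref{lem:prefix} applies to them. Using $p(\sigma_j)=2^{-j}$ and $p(t)\le\min\{1,t\}$, it yields
\[
\E[\ALG]\le O\Bigl(\ell+\sum_ss\Lambda_s\min\{1,\tau_s^2\}\Bigr)\OPT.
\]
It remains to evaluate the sum over powers of two $s$. Recall that $L_s=\ell+\ln s$ and $\ell>2$.

If $s\le\ell$, then $L_s\le2\ell$ and $s\Lambda_s=O(s\ln\ell+\ell)$. There are $O(\ln\ell)$ such scales, and their terms add up to $O(\ell\ln\ell)$.

If $2^i\ell<s\le2^{i+1}\ell$ for an integer $i\ge0$, then $L_s=O((i+1)\ell)$ and $\Lambda_s=O((i+1)\ln\ell)$. Therefore
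\[
s\Lambda_s\tau_s^2=O\bigl(\Lambda_sL_s^2/s\bigr)=O\bigl((i+1)^32^{-i}\,\ell\ln\ell\bigr).
\]
These terms also add up to $O(\ell\ln\ell)$.
\end{proof}

\section{Lower Bound}
\label{sec:lower}
We now prove Theorem~\ref{thm:intro-lower}. The algorithm may know the instance up to isomorphism, may observe the continuous arrival times, and may split cliques.

\begin{theorem}
\label{thm:lower}
Let $k$ be sufficiently large, and let $s=\lceil30\ln k\rceil$. Let $G$ be the disjoint union of $k-1$ cliques of size $s$ and two isolated vertices.
Then $\OPT=1$, and every randomized online algorithm has $\E[\ALG]=\Omega(s\ln s)$.
\end{theorem}

\begin{proof}
The graph has $k+1$ components, so $\OPT\ge1$. Putting the two isolated vertices together costs exactly $1$.
Call the components of size $s$ \emph{large}. Define
\[
J:=\lfloor(\ln s)/2\rfloor,\qquad t_j:=\frac{\ln(4k)+j}s\quad(0\le j\le J).
\]
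For large $k$, all these times lie in $[1/31,1/20]$.
Let $E_j$ be the event that, at time $t_j$, all $k+1$ components have appeared, none has more than $s/2$ seen vertices, and at least eight have exactly one seen vertex.

\begin{claim}
\label{clm:confusion}
There is an absolute constant $c>0$ such that $\Prb[E_j]\ge c$ for all $j\le J$.
\end{claim}
\begin{proof}
Both isolated vertices have arrived with probability at least $(1-e^{-1/31})^2$, independently of the large components.
Some large component is unseen with probability at most $ke^{-st_j}\le1/4$.
Some large component has more than $s/2$ seen vertices with probability at most $k2^s20^{-s/2}\le k2^{-s}=o(1)$.
The number of large components with exactly one seen vertex is binomial, with mean
\[
(k-1)\,s\,(e^{t_j}-1)\,e^{-st_j}\ge\frac{k-1}{4k}\cdot st_j\cdot e^{-j}\ge\frac{\sqrt s}{248}.
\]
This mean tends to infinity, so the number is at least eight with probability $1-o(1)$.
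\end{proof}

Fix $j<J$. Condition on the algorithm's random bits, on the arrival times up to $t_j$, and on the partition of the seen vertices into components.
This information determines whether $E_j$ holds and where every seen vertex was placed.

Suppose that $E_j$ holds. Take the most recent vertex of each of the $k+1$ components.
Two of these vertices share a cluster. Choose such a pair $\{u_j,u_j'\}$ by a fixed rule.
Call step $j$ \emph{successful} if the components of $u_j$ and $u'_j$ are both large and both receive a new vertex during $(t_j,t_{j+1}]$.

Let $N\ge8$ be the number of components with exactly one seen vertex.
Every choice of the two isolated vertices among these $N$ candidates gives the observed history the same likelihood.
So the isolated vertices form a uniformly random pair of candidates, and $\{u_j,u'_j\}$ contains one of them with probability at most $4/N\le1/2$.
Given that both components are large, each has at least $s/2$ unseen vertices.
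By memorylessness, each receives a new vertex within time $1/s$ with probability at least $1-e^{-1/2}$, independently of the other.
By Claim~\ref{clm:confusion}, step $j$ is successful with probability at least $c(1-e^{-1/2})^2/2$.

We finish by turning successful steps into disagreements.
After a successful step $j$, neither $u_j$ nor $u'_j$ is the most recent vertex of its component. The pairs of the successful steps are therefore disjoint.
Let $y$ be any of the $s-1$ other vertices in the component of $u_j$.
If $y$ ends up in the cluster of $u_j$ and $u_j'$, then $\{y,u_j'\}$ is a disagreement. Otherwise $\{y,u_j\}$ is a disagreement.
So at least $s-1$ disagreements meet the pair $\{u_j,u'_j\}$, and each disagreement meets at most two of these disjoint pairs. Hence
\[
\E[\ALG]\ge\frac{s-1}2\cdot J\cdot\frac{c(1-e^{-1/2})^2}2=\Omega(s\ln s).\qedhere
\]
\end{proof}

\appendix
\section{Proof of the Clock Lemma}
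\label{app:clock}
We use three standard Chernoff bounds. If $X$ is a sum of independent indicators with mean $\mu$, and $y>0$, then
\[
\Prb[X\le\mu/2]\le e^{-\mu/8},\qquad\Prb[X\ge2\mu+y]\le e^{-y},\qquad\Prb[X\le\mu/2-y]\le e^{-y}.
\]
The last two are Markov's inequality applied to $e^X$ and $e^{-X}$.

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
Drop the subscript $s$ from $L_s$, $\tau_s$, and $\rho_s$. Note that $e^L=4ks\ge8$.
Throughout, $C$ is an offline cluster of size $m\in[s,2s)$.

\emph{Part (a).}
First suppose $\tau\le1$, and consider the times $\tau,2\tau,4\tau,\ldots$ that are at most $1$. There are at most $s$ of them.
At such a time $t$, the mean of $N_C(t)$ is at least $st/2\ge50L$. So $N_C(t)\ge st/4$ except with probability $e^{-6L}$.
Suppose that these bounds all hold. Given $t'\ge\tau$, let $t$ be the last of the chosen times with $t\le t'$.
Then $p(t')\le\min\{1,t'\}\le2t$, and hence $N_C(t')\ge st/4\ge s\,p(t')/8$.

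Now suppose $\tau>1$. It is enough to have $N_C(\tau)\ge s/8$.
If this fails, some set of at least $7m/8$ vertices of $C$ is unseen at time $\tau$. This has probability at most
\[
2^me^{-7m\tau/8}\le e^{-(7/8-\ln2)m\tau}\le e^{-6L}.
\]
In both cases, a union bound over the offline clusters shows that (a) fails with probability at most $kse^{-6L}\le e^{-3L}$.

\emph{Part (b).}
For $t\le\tau$ and an integer $r\ge1$,
\[
\Prb[N_C(t)\le r]=e^{-mt}\sum_{i\le r}\binom mi(e^t-1)^i\le e^{-mt}\bigl(1+m(e^t-1)\bigr)^r\le e^{-mt}\rho^r.
\]
Since $m<2s$, we also have $e^{-mt}\le e^2\,\Prb[N_C(t+1/s)=0]$.
Let $Z_s(t)\le Z(t)$ be the number of unseen offline clusters of scale $s$.
For $0\le j\le\lfloor100L\rfloor$, put $\zeta_j:=\E[Z_s((j+1)/s)]$. Summing over the clusters of scale $s$ gives
\[
\E[Y_{s,b}(j/s)]\le e^2\rho^{2b}\zeta_j.
\]
The offline clusters are disjoint, so $Y_{s,b}$ and $Z_s$ are sums of independent indicators at any fixed time.
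Thus each of the inequalities
\[
Y_{s,b}(j/s)\le2e^2\rho^{2b}\zeta_j+7L,\qquad Z_s((j+1)/s)\ge\zeta_j/2-7L
\]
fails with probability at most $e^{-7L}$.
There are at most $101L$ values of $j$ and at most $2L$ values of $b$. So all of these inequalities hold except with probability $303L^2e^{-7L}\le e^{-3L}$.

Assume that they hold. Given $t\le\tau$, take $j=\lfloor st\rfloor$. Both $Y_{s,b}$ and $Z_s$ are nonincreasing in time, so
\[
Y_{s,b}(t)\le2e^2\rho^{2b}\bigl(2Z(t)+14L\bigr)+7L\le220\rho^{2b}\bigl(Z(t)+L\bigr).
\]
Altogether, $\cG_s$ fails with probability at most $2e^{-3L}\le1/(ks^3)$.
\end{proof}

\end{document}
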